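\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\bdd}{\partial}

\begin{document}

\title[Sharp growth of distance]{The sharp growth rate of distance for Heegaard splittings of knot complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a knot $K$ in a closed orientable irreducible 3--manifold, a Heegaard surface $P$ of genus $h\geq 2$ for its exterior, and a bridge surface $Q$ of genus $g$ with $b$ bridges. Put $\lambda=1+\sqrt2$ if $h=2$ and $\lambda=2$ if $h\geq 3$. We show that either
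\begin{itemize}
\item $d(P)\leq 2g+3+\log_\lambda(b/2)$, or
\item an isotopy of $K$ turns $Q$ into a possibly stabilized copy of $P$.
\end{itemize}
For every $h$, every $b$ and every $g\neq h$ we construct examples that attain this bound up to an additive error of $3h+1$. So both the coefficient of $g$ and the base of the logarithm are optimal in every genus.
\end{abstract}

\maketitle

\section{Introduction}

A Heegaard surface $P$ divides a compact orientable 3--manifold into two compression bodies. Hempel \cite{He} defined its {\em distance} $d(P)$ as the least $n$ for which there are essential curves $\alpha_0,\dots,\alpha_n$ in $P$, each disjoint from the next, with $\alpha_0$ and $\alpha_n$ bounding disks on opposite sides.

Other surfaces in the manifold limit this number. Hartshorn \cite{Ha} proved that a closed essential surface of genus $g$ forces $d(P)\leq 2g$. Scharlemann and Tomova \cite{ST} obtained the same inequality from a genus $g$ Heegaard surface of a closed manifold that is not a stabilization of $P$. Johnson \cite{J3} showed that the first bound is sharp and that the second is nearly so.

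When $P$ splits the exterior of a knot, it can also be compared with a bridge surface. After partial results of Johnson and Thompson \cite{JT} and of Kobayashi and Rieck \cite{KR}, Tomova proved the following.

\begin{thm}\cite{To}\label{thm:tomova}
Let $M$ be a closed orientable irreducible 3--manifold, $K\subset M$ a knot, $P$ a Heegaard surface of genus at least two for the exterior of $K$, and $Q$ a genus $g$ bridge surface for $K$ with $b$ bridges. If $d(P)>2g+2b$, then $K$ can be moved off $Q$ so that $Q$ becomes a Heegaard surface of the exterior isotopic to a possibly stabilized copy of $P$.
\end{thm}

Much more is known for bridge spheres of tunnel number one knots. Work of Goda, Scharlemann and Thompson \cite{GST} implies that their bridge number is exponential in the distance. Cho and McCullough found the exact minimum in terms of the depth of the tunnel, which is at least $d(P)-1$.

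\begin{thm}\cite{CM}\label{thm:CM}
The least bridge number of a knot in $S^3$ having a tunnel of depth $n$ is $a_n$, where $a_1=2$, $a_2=4$ and $a_n=2a_{n-1}+a_{n-2}$. In particular it grows like $(1+\sqrt2)^n$.
\end{thm}

In this paper we find the best bound that can replace $2g+2b$ in Theorem \ref{thm:tomova}, up to an additive constant, for each genus $h$ of $P$. The answer depends on $h$. Throughout, put
\[
\lambda=\begin{cases}1+\sqrt2&\text{if }h=2,\\ 2&\text{if }h\geq3,\end{cases}
\qquad\qquad
\beta_h(g,b)=\big\lfloor\, 2g+3+\log_\lambda(b/2)\,\big\rfloor .
\]

\begin{thm}\label{thm:main}
Let $h\geq2$, $g\geq0$ and $b\geq1$.
\begin{enumerate}
\item Let $M,K,P,Q$ be as in Theorem \ref{thm:tomova}, with $P$ of genus $h$. Then either
\begin{itemize}
\item $d(P)\leq\beta_h(g,b)$, or
\item $K$ can be moved off $Q$ so that $Q$ becomes a Heegaard surface of the exterior isotopic to a possibly stabilized copy of $P$.
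\end{itemize}
\item If $g\neq h$, there are such $M,K,P,Q$ for which the second alternative fails and $d(P)\geq\beta_h(g,b)-3h$. When $g<h$ one may take $M=S^3$.
\end{enumerate}
\end{thm}

The number $\beta_h(g,b)$ equals $2g+2b$ when $b=1$ and is smaller for all $b\geq2$. The theorem shows that the rate $1+\sqrt2$ holds for all genus two splittings, in any such manifold and against bridge surfaces of any genus. It also shows that the rate drops to exactly $2$ in genus three and stays there. The reason is that a surface of genus two holds only three disjoint curves. In genus three there is a pattern of four disks that reproduces itself using only band sums of pairs.

We do not determine the additive constant, and our examples omit the value $g=h$. For bridge spheres and $h=2$, Theorem \ref{thm:CM} is better than part (1) by a factor of about two in $b$.

The proof of (1) follows the level curves of a sweep-out across a surface, as in \cite{BS}, \cite{Li} and \cite{J2}, but it counts the branching of all the curves instead of tracing one path. For (2) we force geodesics through prescribed curves by large subsurface projections, a method of Ido, Jang and Kobayashi \cite{IJK}. The term $2g$ is realized by adapting Johnson's chain of punctured tori \cite{J3}.

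\section{Definitions and Notation}\label{sec:defin}

We write $M=A\cup_PB$, where $A$ and $B$ are handlebodies of genus $h\geq2$ and $K$ is a {\em core} of $A$, meaning that $A_K=A-N(K)$ is a compression body. A {\em meridian} of a 3--manifold $H$ is an essential curve in $\bdd H$ that bounds a disk in $H$. The set of meridians is $\mcM(H)$. With $\mcA=\mcM(A_K)$ and $\mcB=\mcM(B)$, the number $d(P)$ is the distance from $\mcA$ to $\mcB$ in the curve graph of $P$. Distances between sets are always minimal distances. A curve in the boundary of a handlebody is {\em primitive} if it crosses some meridian exactly once.

A {\em trivial tangle} in a handlebody is a family of arcs simultaneously parallel into the boundary. Triviality is preserved by attaching 1--handles and by forming boundary sums, along disks that miss the arcs. A {\em $(g,b)$-bridge surface} is a genus $g$ Heegaard surface of $M$ that cuts $K$ into two trivial tangles of $b$ arcs each. Stabilizing it raises $g$ by one, and perturbing it raises $b$ by one.

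Call a Heegaard surface $Q$ of $M$ {\em independent} of $P$ if it is not isotopic in $M$ to a possibly stabilized copy of $P$. The second alternative of Theorem \ref{thm:main} holds exactly when $Q$ is not independent of $P$. Indeed, $P$ can be stabilized away from $K$, and an ambient isotopy carrying the result to $Q$ carries $K$ to the required position. The converse is immediate.

Let $f:M\to[0,1]$ be a sweep-out for $P$. Thus $f^{-1}(0)$ and $f^{-1}(1)$ are spines of $A$ and $B$, and the other levels $P_t=f^{-1}(t)$ are parallel copies of $P$, which we identify with $P$. We take the spine of $A$ to be $K$ with $h-1$ arcs attached, and the spine of $B$ to have no vertices of valence one. Levels near a spine bound thin regular neighborhoods of it.

A closed connected orientable surface $S\subset M$ {\em splits} $f$ if it is transverse to the spines, $f|_S$ is Morse with distinct critical values away from the spines, and $S\cap P_t$ contains a curve essential in $P_t$ for every regular value $t\in(0,1)$. We use Johnson's form of the Rubinstein--Scharlemann argument.

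\begin{thm}\label{thm:johnson}
Suppose $M$ is irreducible and $Q$ is a Heegaard surface of $M$ independent of $P$. After an arbitrarily small perturbation, any sweep-out for $Q$ has a level surface that splits $f$.
\end{thm}

In Johnson's terms, a generic sweep-out for $Q$ either spans or splits $f$. In the first case $Q$ is a possibly stabilized copy of $P$, by \cite[Lemma 14]{J1} and the discussion following it. In the second case the level surface is provided by \cite[Section 6]{J2}.

Let $Z$ be a connected essential subsurface of a closed surface, other than an annulus or a pair of pants. Its arc and curve graph $\AC(Z)$ is connected and has infinite diameter. A curve $\alpha$ {\em cuts} $Z$ if it cannot be isotoped off $Z$. In that case $\pi_Z(\alpha)\subset\AC(Z)$ is the set of components of $\alpha\cap Z$ in minimal position, and $d_Z$ denotes the distance between such projections. We need three standard facts; see \cite{MS} for the first two and \cite[Theorem 4.3]{Be} for the third. The constant $L_0\geq2$ depends only on $h$.

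\begin{itemize}
\item[(P1)] If every vertex of a path of length $n$ from $\alpha$ to $\alpha'$ cuts $Z$, then $d_Z(\alpha,\alpha')\leq n$.
\item[(P2)] If $\gamma$ is a nonperipheral curve in $Z$, $\alpha$ cuts $Z$, and $d_Z(\alpha,\gamma)>L_0$, then $\alpha$ meets $\gamma$ at least four times.
\item[(P3)] Let $Z,Z'\subset P$. If $\bdd Z$ cuts $Z'$, $\bdd Z'$ cuts $Z$, and $\alpha$ cuts both, then $d_Z(\alpha,\bdd Z')\leq L_0$ or $d_{Z'}(\alpha,\bdd Z)\leq L_0$.
\end{itemize}

A subset of $\AC(Z)$ is {\em sparse} if there are vertices arbitrarily far from it. A bounded set is sparse, and so is the union of a sparse set with a bounded one. The homeomorphisms of $Z$ that fix $\bdd Z$ have finitely many orbits of vertices. They can therefore move any bounded set as far as we like from any sparse set.

\section{Preliminary results}

The lemmas in this section are used only for the examples. The first is a form of a result of Masur and Schleimer \cite[Section 11]{MS}. We include a short proof.

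\begin{lemma}\label{lem:hole}
Let $H$ be a handlebody or compression body and $Z\subset\bdd_+H$. Suppose every meridian of $H$ cuts $Z$ and some meridian lies in $Z$. Then $\pi_Z(\mcM(H))$ lies in the $3$-neighborhood of the set of meridians contained in $Z$.
\end{lemma}

\begin{proof}
Let $E$ be an essential disk whose boundary meets $\bdd Z$ minimally and does not lie in $Z$. View $E$ as a polygon with $m$ {\em inner} sides in $Z$ alternating with $m$ {\em outer} sides. It suffices to find an inner side within distance two of a meridian in $Z$.

Among essential disks $D$ with $\bdd D\subset Z$, choose one minimizing $|D\cap E|$. Then $D\cap E$ consists of arcs, which we call chords. No chord has both ends on one inner side, since surgering $D$ along an outermost such chord would lower $|D\cap E|$. In particular, if $m=1$ the inner side is disjoint from $\bdd D$.

Let $m\geq2$. The chords are disjoint, so there is an inner side $\sigma$ all of whose chords end on the inner sides next to $\sigma$. If $\sigma$ has no chords we are done. Otherwise, among the chords meeting $\sigma$, let $\gamma$ be outermost in $D$, cutting off $D'\subset D$. It cuts from $E$ a quadrilateral $E'$ containing a single outer side $\tau$. Every chord in $E'$ meets $\sigma$, so $D'\cap E'=\gamma$. Thus $D'\cup E'$ is an embedded disk. Its boundary consists of $\tau$ and an arc $\delta\subset Z$ that can be pushed off $\sigma$.

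The arc $\delta$ is essential in $Z$. Otherwise $\tau\cup\delta$ could be isotoped off $Z$, so it would be an inessential curve and $\tau$ an inessential arc. Hence $D'\cup E'$ is an essential disk with one inner side. By the case $m=1$, the arc $\delta$ is disjoint from a meridian in $Z$.
\end{proof}

\begin{lemma}\label{lem:sparse}
In Lemma \ref{lem:hole}, suppose $Z$ can be identified with the punctured boundary of a handlebody containing a trivial tangle, so that the meridians of $H$ in $Z$ are the curves bounding disks that miss the tangle. Then $\pi_Z(\mcM(H))$ is sparse.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:hole} it is enough that these curves form a sparse set. For two arcs in a ball there is only one such curve. In all other cases Ichihara and Saito \cite[Theorem 1]{IS} show that there are bridge surfaces, with the given genus and number of arcs, whose two disk sets are arbitrarily far apart in the curve graph. That graph is quasi-isometric to $\AC(Z)$.
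\end{proof}

The lemma applies when $H$ is itself the exterior of a trivial tangle, since a curve encircling one arc is nonzero in $H_1(H)$. In particular it applies when $H$ is a handlebody of genus at least two and $Z$ is the complement of a primitive curve.

Now let $H$ be a handlebody, and let $U\subset\bdd H$ be a subsurface with essential boundary such that $U$ and its complement are connected. Attach a 1--handle along two disks, each cut in half by an arc of $\bdd U$, and extend $U$ by a band running along the handle. We say the resulting pair $(H',U')$ is obtained by {\em adding a band}. The next argument is similar to one in \cite{J3}.

\begin{lemma}\label{lem:band}
If every meridian of $H$ meets $\bdd U$ at least four times, then every meridian of $H'$ cuts $U'$, and $\pi_{U'}(\mcM(H'))$ is bounded.
\end{lemma}

\begin{proof}
Let $C$ be the cocore of the handle and $C^\pm\subset\bdd H$ its feet. The curve $\bdd C$ meets $U'$ and its complement in one nonseparating arc each, so it meets $\bdd U'$ minimally. Let $E$ be an essential disk of $H'$ meeting $C$ and $\bdd U'$ minimally. We show that $\bdd E\cap U'$ contains an arc disjoint from $\bdd C$.

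Suppose $E\cap C=\emptyset$. We need only see that $\bdd E$ meets $\bdd U'$. If not, the hypothesis implies that $\bdd E$ bounds a disk in $\bdd H$. That disk contains a foot, and hence a component of $\bdd U$. This is impossible.

Otherwise an outermost subdisk of $E$ meets $\bdd H$ in an arc $\omega$ with both ends on one foot, say $C^+$. Closing $\omega$ across $C^+$ gives a curve $\hat\omega$ that bounds a disk in $H$ and meets $\bdd U$ at most once more than $\omega$ does. If $\hat\omega$ is essential in $\bdd H$, then $\omega$ meets $\bdd U$ at least three times, and so contains the required arc.

If $\hat\omega$ is inessential, then $\omega$ and an arc of $\bdd C^+$ bound a disk in $\bdd H-\operatorname{int}C^+$. By minimality this disk contains $C^-$, and every arc of $\bdd E$ leaving $C^-$ ends on $C^+$. Then $\bdd E$ has more endpoints on $C^+$ than on $C^-$, which is absurd.
\end{proof}

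\begin{defin}
A subsurface $Z\subset P$ is {\em large} if every essential curve that does not cut $Z$ is isotopic to a component of $\bdd Z$. For $L\geq L_0$, an {\em $L$-chain} is a sequence $Z_0,\dots,Z_N$ of large subsurfaces such that
\begin{itemize}
\item every curve of $\mcA$ cuts $Z_0$, and $\pi_{Z_0}(\mcA)$ is sparse;
\item for $j<N$, every component of $\bdd Z_{j+1}$ cuts $Z_j$, and $d_{Z_j}(\mcA,\bdd Z_{j+1})>L$.
\end{itemize}
\end{defin}

\begin{lemma}\label{lem:chain}
Let $Z_0,\dots,Z_N$ be an $L$-chain.
\begin{enumerate}
\item Every curve of $\mcA$ cuts every $Z_j$, and $\pi_{Z_j}(\mcA)$ is bounded for $j\geq1$.
\item Suppose every curve of $\mcB$ cuts $Z_N$ and $d_{Z_N}(\mcA,\mcB)>L$. Then every path of length at most $L$ from $\mcA$ to $\mcB$ has interior vertices in $\bdd Z_0,\dots,\bdd Z_N$, at strictly increasing positions.
\end{enumerate}
\end{lemma}

\begin{proof}
A curve of $\mcA$ that did not cut $Z_{j+1}$ would be a component of $\bdd Z_{j+1}$, contradicting $d_{Z_j}(\mcA,\bdd Z_{j+1})>L$. No component of $\bdd Z_j$ is isotopic to one of $\bdd Z_{j+1}$, so $\bdd Z_j$ cuts $Z_{j+1}$. By (P3), $d_{Z_{j+1}}(\alpha,\bdd Z_j)\leq L_0$ for all $\alpha\in\mcA$. This proves (1).

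In (2), fact (P1) gives an interior vertex that does not cut $Z_N$, and so lies in $\bdd Z_N$. Apply the same reasoning to $Z_{N-1}$ and the initial segment ending at this vertex, and continue.
\end{proof}

\section{Level curves and their graph}

This section proves the estimate behind part (1) of Theorem \ref{thm:main}.

\begin{prop}\label{prop:upper}
Let $b\geq1$. If a surface $S$ of genus $g$ splits $f$ and meets $K$ in at most $2b$ points, then $d(P)\leq\beta_h(g,b)$.
\end{prop}

Write $d=d(P)$. As $\beta_h(g,b)\geq2$, we assume $d\geq3$. Choose $\epsilon>0$ so that the parts of $S$ below $P_\epsilon$ and above $P_{1-\epsilon}$ are small disks transverse to the spines. In the rest of $S$, collapse each component of each level set of $f$ to a point. The result is the Reeb graph, whose first Betti number is at most $g$. We refer to $f$ as {\em height}.

Each edge is a family of isotopic curves in $P$, and their isotopy class is its {\em label}. Let $G$ be the union of the closed edges with essential labels. For an edge $e$ of $G$, let $\phi(e)$ be the distance from $\mcA$ to its label.

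At a saddle, the singular curve is a figure eight. Since $S$ is two-sided, a neighborhood of it in the level surface is a pair of pants, whose boundary curves are the three labels at the saddle. If one of them is inessential, the other two are isotopic. So $G$ has the following properties.

\begin{itemize}
\item[(G1)] It meets every height in $[\epsilon,1-\epsilon]$. Edges that reach a common height have disjoint or equal labels.
\item[(G2)] A vertex at an interior height has valence two or three. In the first case its two labels agree. In the second its three labels bound a pair of pants in $P$.
\item[(G3)] The labels at height $1-\epsilon$ lie in $\mcB$. The labels at height $\epsilon$ are all disjoint from one curve of $\mcA$, and all but at most $2b$ of the edges there have labels in $\mcA$.
\end{itemize}

\begin{lemma}\label{lem:levels}
There are regular values $\epsilon<t_1<\dots<t_{d-1}<1-\epsilon$ such that $\phi=k$ on all edges at height $t_k$, and $\phi\geq k$ on all edges reaching above $t_k$. If $h=2$, at most two labels occur at height $t_k$.
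\end{lemma}

\begin{proof}
Let $s_k$ be the greatest height reached by an edge with $\phi\leq k-1$. If there is no such edge then $k=1$, and we put $s_1=\epsilon$. By (G3), $s_k<1-\epsilon$. Take $t_k$ slightly greater than $s_k$.

An edge at height $t_k$ has $\phi\geq k$ and reaches down to $s_k$. By (G1) or (G3), the labels of all these edges are disjoint from one curve within distance $k-1$ of $\mcA$. So they have $\phi=k$, and it follows that $t_k<s_{k+1}$. The last claim holds because a surface of genus two contains at most three disjoint nonisotopic essential curves.
\end{proof}

Put $t_d=1$, and call $[t_k,t_{k+1})$ the $k$th {\em layer}, for $1\leq k\leq d-1$. Delete from $G$ all edges with labels in $\mcA\cup\mcB$. If $h=2$, also delete all edges with separating labels. Let $G'$ be the union of the remaining closed edges. A {\em leaf} is a vertex of valence one. A {\em branch} is the closure of a component of $G'$ minus its trivalent vertices.

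\begin{lemma}\label{lem:pruned}
The graph $G'$ has the following properties.
\begin{enumerate}
\item It has at most $2b$ leaves, all at height $\epsilon$.
\item No branch meets two of the heights $t_k$. A branch meeting $t_k$ with $k\leq d-2$ can change label only below $t_1$.
\item It meets every layer.
\item If $h=2$, the three labels at each trivalent vertex are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a trivalent vertex of $G$. It cannot have labels in both $\mcA$ and $\mcB$. If two of its labels lie in $\mcA$, or two lie in $\mcB$, then so does the third. When $h=2$, either its labels are distinct and nonseparating, or one is separating and the other two are equal and nonseparating. So we never delete exactly two of its three edges. This gives (1) and (4).

The label along a branch can change only at a vertex where an edge with label in $\mcA\cup\mcB$ was deleted. If that label is in $\mcA$, the vertex is below $t_1$ and both remaining edges have $\phi=1$. If it is in $\mcB$, both have $\phi\geq d-1$. So $\min(\phi,d-1)$ is constant on each branch, and (2) follows.

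No label at height $t_k$ lies in $\mcA\cup\mcB$. So (3) is clear unless $h=2$ and the only label at height $t_k$ is a separating curve $s$. Some other label occurs in the $k$th layer; let $a$ be one that appears first. By (G1), $a$ is a nonseparating curve in a punctured torus bounded by $s$. If $a$ were in $\mcA$ or $\mcB$, then $s$ would be too. So the edge labelled $a$ belongs to $G'$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\Gamma$ be a component of $G'$, with first Betti number $\gamma$, that meets exactly $m$ of the heights $t_k$. If $\Gamma$ has no leaves, then $m\leq2\gamma-1$. Otherwise $m\leq2\gamma+2+\log_\lambda(b/2)$.
\end{lemma}

\begin{proof}
If $\Gamma$ has $p$ leaves, it has $2\gamma-2+p$ trivalent vertices. By Lemma \ref{lem:pruned}(2), there is one between any two consecutive heights $t_k$ that $\Gamma$ meets. This settles the case $p=0$.

Let $p>0$, so that $\Gamma$ meets $t_1,\dots,t_m$. Put $\ell=m-2\gamma$. We may assume $\ell\geq2$. Let $V_k$ be the set of trivalent vertices of $\Gamma$ in the $k$th layer, let $v_k=|V_k|$, and put
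\[
y_k=2-2\gamma+v_k+\dots+v_m .
\]
Since $v_k\geq1$ for $k<m$, and $p\leq 2b$, we have
\begin{equation}\label{eq:ends}
y_\ell\geq2\qquad\text{and}\qquad y_1\leq2b .
\end{equation}

For $k<m$, let $E_k$ be the set of branches of $\Gamma$ with one end below $t_k$ and one above, and let $n_k=|E_k|$. The $x=v_k+\dots+v_m$ trivalent vertices above $t_k$, with the branches joining them, form a nonempty graph with $(3x-n_k)/2$ edges. Its Euler characteristic $(n_k-x)/2$ is at least $1-\gamma$. Hence
\begin{equation}\label{eq:cut}
y_k\leq n_k\qquad(k<m).
\end{equation}

Let $k\leq m-2$. By Lemma \ref{lem:pruned}(2), the sets $E_k$ and $E_{k+1}$ are disjoint and each of their branches has an end in $V_k$. So $n_k+n_{k+1}\leq3v_k=3(y_k-y_{k+1})$, and \eqref{eq:cut} gives
\begin{equation}\label{eq:double}
y_k\geq2y_{k+1}\qquad(k\leq m-2).
\end{equation}

When $h=2$ we can do better. At most two labels occur at each of the heights $t_k$ and $t_{k+1}$, and none occurs at both. If there are four in all, then some label at $t_k$ intersects some label at $t_{k+1}$. So in every case we can choose a label $a$ at $t_k$ and a label $a'$ at $t_{k+1}$ so that, if two labels remain, they intersect.

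By Lemma \ref{lem:pruned}(2), a branch of $E_k$ has at its upper end a label occurring at $t_k$, and a branch of $E_{k+1}$ has constant label. The labels at a trivalent vertex are distinct and disjoint. So each vertex of $V_k$ is the end of at most one branch of $E_k$ with label $a$, and each vertex of $V_{k+1}$ is the end of at most one branch of $E_{k+1}$ with label $a'$. Each vertex of $V_k$ is also the end of at most one of the remaining branches of $E_k\cup E_{k+1}$. Therefore $n_k+n_{k+1}\leq2v_k+v_{k+1}$, and \eqref{eq:cut} gives
\begin{equation}\label{eq:pell}
y_k\geq2y_{k+1}+y_{k+2}\qquad(h=2,\ k\leq m-2).
\end{equation}

Next, $y_{\ell-1}\geq4$. If $\gamma\geq1$ this follows from \eqref{eq:ends} and \eqref{eq:double}. If $\gamma=0$ then $\ell=m$ and $\Gamma$ is a tree. A branch meeting $t_m$ then has two distinct trivalent ends above $t_{m-1}$, which gives the claim.

Thus $y_k\geq4\lambda^{\ell-1-k}$ for $k=\ell$ and $k=\ell-1$. Descending induction extends this to all $k\leq\ell$. It uses \eqref{eq:double} if $h\geq3$, and \eqref{eq:pell} with $\lambda^2=2\lambda+1$ if $h=2$. By \eqref{eq:ends}, $2b\geq4\lambda^{\ell-2}$, as required.
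\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
By Lemma \ref{lem:count}, a component of $G'$ with no leaves and with first Betti number $\gamma$ meets at most $2\gamma$ layers. A component with leaves that meets $t_1,\dots,t_m$ and no higher $t_k$ meets only the first $m$ layers. So among the components with leaves, we need only count one for which $m$ is greatest. All $d-1$ layers are met, and the Betti numbers of the components add up to at most $g$. Hence $d-1\leq2g+2+\log_\lambda(b/2)$.
\end{proof}

\section{Disk systems and their weights}

We now build cores of $A$ that realize the growth rates of the last section.

A {\em disk system} is a collection of disjoint essential disks, transverse to $K$, that cuts $A$ into balls in each of which $K$ is a trivial tangle. It is {\em minimal} if it has $h$ disks, so that there is one ball. Each disk $D$ leaves two {\em spots} on the balls. Its {\em weight} is $|D\cap K|$.

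Suppose distinct disks $D$ and $D'$ have spots on a ball $W$, and join these spots by an arc in $W\cap P$. Let $J$ be a thin regular neighborhood in $W$ of the two spots and the arc. We call $J$ a {\em junction}, and write $D+D'$ for its frontier. The weight of $D+D'$ is the sum of the two weights. We only form such sums when $W$ has at least four spots. Then $D+D'$ is essential, and varying the arc gives infinitely many isotopy classes.

Adding $D+D'$ to a disk system gives a disk system. Indeed, $W$ splits into $J$ and a copy of $W$ with the same tangle, and $J$ is a boundary sum of $D\times I$ and $D'\times I$ with vertical arcs. We also use the following observation.

\begin{itemize}
\item[$(*)$] Glue a ball containing a trivial tangle to $J$ along $D$, or glue two such balls to $J$ along $D$ and $D'$. The result is a ball containing a trivial tangle.
\end{itemize}

This holds because gluing on $D\times I$ only lengthens arcs, so the result is a boundary sum of trivial tangles. In particular, we may {\em replace} $D$ by $D+D'$ and still have a disk system.

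\begin{prop}\label{prop:cores}
Let $r\geq0$ and $L\geq L_0$. There are a core $K$ of $A$, an $L$-chain $Z_0,\dots,Z_r$, and a minimal disk system with the following properties.
\begin{itemize}
\item If $r\geq1$, the total weight is at most $2h\lambda^r$, and $Z_r$ is the complement in $P$ of a neighborhood of the disks.
\item If $r=0$, the total weight is $1$, and $Z_0$ is the complement in $P$ of a neighborhood of the disk that meets $K$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $h$ disks cutting $A$ into a ball. If $r\geq1$, take a simple closed curve in $P$ crossing each disk once. If $r=0$, take one crossing the first disk once and missing the others. Push this curve into $A$ to obtain $K$. The curve is primitive, so $K$ is a core, and the disks form a minimal disk system.

Let $Z_0$ be the complement in $P$ of a neighborhood of the disks that meet $K$. These disks meet $A_K$ in incompressible annuli. So every curve of $\mcA$ cuts $Z_0$, and a curve of $\mcA$ lying in $Z_0$ bounds a disk that misses the annuli. By Lemma \ref{lem:sparse}, $\pi_{Z_0}(\mcA)$ is sparse. This finishes the case $r=0$. For $r\geq1$ we change the system in $r$ {\em rounds}, each of which replaces every disk.

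\medskip
{\bf Case 1:} $h=2$. In one round, replace $D_2$ by $D_1'=D_1+D_2$, and then replace $D_1$ by $D_2'=D_1+D_1'$. The weights change by
\[
(w_1,w_2)\mapsto(w_1+w_2,\ 2w_1+w_2).
\]
The vector $(1,\sqrt2)$ is an eigenvector of this map with eigenvalue $\lambda$. So after $r$ rounds both weights are at most $\sqrt2\,\lambda^r$. Let $Z_j$ be the complement in $P$ of a neighborhood of the system after $j$ rounds.

\medskip
{\bf Case 2:} $h\geq3$. We use systems of $h+1$ disks $D_1,D_2,D_3,E_1,\dots,E_{h-2}$ that cut $A$ into two balls $\Pi$ and $W$. The ball $\Pi$ has exactly three spots, one from each $D_i$. The first round begins by adding $D_3=D_1+D_2$ to the initial system, which produces this pattern. Every round then has four steps.

\begin{enumerate}
\item For each $i\geq2$, replace $E_i$ by $E_i'=E_i+E_1$. The pattern is unchanged.
\item Replace $D_1$ by $E_1'=D_1+E_1$, formed in $W$. The junction merges with $\Pi$ into a ball $\Pi'$. Let $W'$ be the rest of $W$. Each of $\Pi'$ and $W'$ has one spot from each of $E_1',E_1,D_2,D_3$.
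\item Add $D_2'=D_2+E_1$ in $\Pi'$ and $D_3'=D_3+E_1$ in $W'$, and remove $E_1$. The two junctions merge into a ball $N$ with spots $D_2,D_2',D_3,D_3'$. What remains of $\Pi'$ carries the other spot of $D_3$, and what remains of $W'$ carries the other spot of $D_2$.
\item Add $D_1'=D_2+D_3$ in $N$, and remove $D_2$ and $D_3$. The new junction joins the remains of $\Pi'$ and $W'$ into one ball. The rest of $N$ is a ball with exactly three spots, $D_1',D_2',D_3'$.
\end{enumerate}

By $(*)$, each step produces a disk system, and the primed disks have the original pattern. Every primed disk is a sum of two unprimed disks, so the greatest weight at most doubles. After $r$ rounds it is at most $2\cdot2^r$.

In the last round we remove $D_2$ and $D_3$ without adding $D_1'$. This leaves $h$ disks and one ball. The tangle in that ball is trivial, since $N$ is a boundary sum of the products $D_2\times I$, $E_1\times I$ and $D_3\times I$. Let $Z_r$ be the complement in $P$ of a neighborhood of these $h$ disks. For $0<j<r$, let $Z_j$ be $W\cap P$ after $j$ rounds. Its complement consists of annuli and one pair of pants, so it is large.

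\medskip
In both cases it remains to choose the arcs so that we get an $L$-chain. Suppose $Z_0,\dots,Z_j$ is one. Each sum in the next round can be formed in infinitely many ways, so we can arrange that no new curve is isotopic to a component of $\bdd Z_j$. Then every component of $\bdd Z_{j+1}$ cuts $Z_j$.

Let $\psi$ be a homeomorphism of $P$ supported in $Z_j$. Replacing all the arcs of this round by their images under $\psi$ gives another round with the same weights, and replaces $Z_{j+1}$ by $\psi(Z_{j+1})$. The set $\pi_{Z_j}(\mcA)$ is sparse, by Lemma \ref{lem:chain} if $j\geq1$. So we can choose $\psi$ to make $d_{Z_j}(\mcA,\bdd Z_{j+1})>L$.
\end{proof}

\section{Bridge surfaces that realize the bound}

We complete the cores of Proposition \ref{prop:cores} to knots in closed manifolds in two ways.

\begin{prop}\label{prop:sphere}
For $r\geq1$ there is a knot in $S^3$ with bridge number at most $2h\lambda^r$ whose exterior has a genus $h$ Heegaard surface $P$ with $d(P)\geq r+2$.
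\end{prop}

\begin{proof}
Apply Proposition \ref{prop:cores} with $L\geq r+2$. The minimal system presents $A$ as a ball $W$ with $h$ handles attached. Embed $A$ in $S^3$ so that the handles thicken a trivial tangle in the ball $W^*$ complementary to $W$. The exterior $B$ of this tangle is a handlebody. Every curve of $\mcB$ cuts $Z_r$, and $\pi_{Z_r}(\mcB)$ is sparse by Lemma \ref{lem:sparse}.

Since $\pi_{Z_r}(\mcA)$ is bounded, we can reglue $W^*$ to $W$ by a homeomorphism supported in $Z_r$ so that $d_{Z_r}(\mcA,\mcB)>L$. The manifold is still $S^3$, and Lemma \ref{lem:chain} gives $d(P)\geq r+2$.

The tangle $K\cap W$ is trivial. So is $K\cap W^*$, which consists of parallel copies of the arcs of a trivial tangle. Thus $\bdd W$ is a bridge sphere, and its number of bridges is the total weight.
\end{proof}

\begin{prop}\label{prop:genus}
Let $r\geq0$ and $n\geq2$. There is a knot $K$ in a closed orientable irreducible manifold whose exterior has a genus $h$ Heegaard surface $P$ with $d(P)\geq r+2n+1$, and which has a bridge surface $Q$ of genus $n+h-1$ independent of $P$. The number of bridges is at most $2h\lambda^r$, and is $1$ if $r=0$.
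\end{prop}

\begin{proof}
Apply Proposition \ref{prop:cores} with $L\geq r+2n+1$. Let $D_1,\dots,D_h$ be the minimal system, with $D_1$ meeting $K$. Put $a_0=\bdd D_1$ and $X_0=D_1\times I$, and let $Y_0$ be the closure of $A-X_0$.

\medskip
{\bf Step 1:} {\em After an isotopy in $A$, the knot meets $X_0$ and $Y_0$ in trivial tangles, and the number of arcs in each is the total weight.}

For $i\geq2$, choose a subdisk $\Delta_i\subset D_i$ that contains $K\cap D_i$ and meets $\bdd D_i$ in an arc. Join the balls $\Delta_i\times I$ to $X_0$ by thin neighborhoods of disjoint arcs in $P$ that run between the spots. The union is isotopic to $X_0$ in $A$, and it is a boundary sum of products with vertical arcs. Its complement is a copy of the ball of the disk system, with the same tangle, together with $h-1$ handles that miss $K$. Both tangles are therefore trivial.

\medskip
{\bf Step 2:} {\em Extending $X_0$ and $Y_0$ along a chain of punctured tori.}

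We will choose once-punctured tori $T_1,\dots,T_n\subset P$ and nonseparating curves $a_1,\dots,a_n$ such that $a_{i-1}$ and $a_i$ lie in $T_i$ and are not isotopic. In particular $a_{i-1}$ and $a_i$ intersect. Let $N(a_i)$ be an annular neighborhood of $a_i$ in $P$, and let $F_i$ be the closure of its complement. Attach a collar to $A$, and define
\[
X_i=X_{i-1}\ \cup\ \big(T_i\times[2i-2,2i-1]\big)\ \cup\ \big(N(a_i)\times[2i-1,2i]\big).
\]
Let $Y_i$ be the closure of the complement of $X_i$ in $A\cup(P\times[0,2i])$. It meets the top level in $F_i$.

The surface $T_i$ is $N(a_{i-1})$ with a band attached, and $F_i$ is $P-T_i$ with a band attached. So, up to collars, $X_i$ and $Y_i$ are obtained from $X_{i-1}$ and $Y_{i-1}$ by attaching one 1--handle each. We regard $T_i$ as a subsurface of $\bdd X_i$. For $i\geq2$, the pairs $(X_i,T_i)$ and $(Y_i,F_i)$ are obtained by adding a band to $(X_{i-1},N(a_{i-1}))$ and $(Y_{i-1},P-T_i)$ respectively.

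We make the choices so that for each $i\geq1$:
\begin{enumerate}
\item[(a)] $Z_0,\dots,Z_r,F_1,\dots,F_i$ is an $L$-chain;
\item[(b)] every meridian of $X_i$ meets $a_i$ at least twice;
\item[(c)] every meridian of $Y_i$ cuts $F_i$, and $\pi_{F_i}(\mcM(Y_i))$ is sparse, and is bounded if $i\geq2$.
\end{enumerate}

Choose $T_1$ and $a_1$ so that $a_0$ and $a_1$ have intersection number two. Moving them by a homeomorphism supported in $Z_r$ gives (a). The manifold $X_1$ is a solid torus with meridian $a_0$, which gives (b). The complement of $F_1$ in $\bdd Y_1$ is an annulus whose core crosses the cocore of the new handle once. So Lemma \ref{lem:sparse} gives (c).

Suppose (a)--(c) hold for $i$. By Lemma \ref{lem:chain} and (c), the projection of $\mcA\cup\mcM(Y_i)$ to $F_i$ is sparse. Choose $T_{i+1}\supset a_i$ so that $\bdd T_{i+1}$ is farther than $L+1$ from this set. By (P2), every meridian of $Y_i$ meets $\bdd T_{i+1}$ at least four times. So Lemma \ref{lem:band} gives (c) for $i+1$, whichever $a_{i+1}$ we choose. Also (a) holds for $i+1$, since $a_{i+1}$ cuts $F_i$ and misses $\bdd T_{i+1}$.

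By (b) and Lemma \ref{lem:band}, the meridians of $X_{i+1}$ cut $T_{i+1}$ and have bounded projection there. Choose $a_{i+1}\neq a_i$ far from this projection. Then (P2) gives (b) for $i+1$.

\medskip
{\bf Step 3:} {\em Attaching $B$.}

Absorb the collar $P\times[0,2n]$ into $A$. Glue on a genus $h$ handlebody $B$ in which $a_n$ is primitive, and call the result $M$. Let $\mcB_0$ be the set of meridians of $B$ lying in $F_n$. It is sparse by Lemma \ref{lem:sparse}. Since $n\geq2$, the projection of $\mcA\cup\mcM(Y_n)$ to $F_n$ is bounded. So we can change the gluing by a homeomorphism supported in $F_n$ to get
\begin{equation}\label{eq:far}
d_{F_n}\big(\mcB_0,\ \mcA\cup\mcM(Y_n)\big)>L+3 .
\end{equation}

By Lemma \ref{lem:hole}, $d_{F_n}(\mcA,\mcB)>L$. By Lemma \ref{lem:chain}, a path of length at most $L$ from $\mcA$ to $\mcB$ has interior vertices in $\bdd Z_0,\dots,\bdd Z_r$ and then at $a_1,\dots,a_n$, in this order. Consecutive curves $a_i$ intersect, so
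\[
d(P)\geq(r+2)+2(n-1)+1=r+2n+1 .
\]

Put $X=X_n\cup B$ and $Y=Y_n$. As $a_n$ is primitive in $B$, the manifold $X$ is $X_n$ with $h-1$ handles attached. So $Q=\bdd X=\bdd Y$ is a Heegaard surface of genus $n+h-1$. Both sides arise from $X_0$ and $Y_0$ by attaching 1--handles. By Step 1, $Q$ is a bridge surface with the stated number of bridges.

\medskip
{\bf Step 4:} {\em $Q$ is strongly irreducible as a Heegaard surface of $M$.}

The annulus $N(a_n)=X_n\cap B$ is incompressible in $X$. So an essential disk of $X$ whose boundary misses $\bdd F_n$ can be isotoped into $X_n$ or into $B$. The first possibility is excluded by (b). Hence every meridian of $X$ cuts $F_n\subset Q$, and those lying in $F_n$ are exactly the curves of $\mcB_0$.

By Lemma \ref{lem:hole} and \eqref{eq:far}, $d_{F_n}(\mcM(X),\mcM(Y))>1$. So every meridian of $X$ intersects every meridian of $Y$. Haken's lemma now shows that $M$ is irreducible. Finally, $Q$ is not stabilized and has genus greater than $h$, so it is independent of $P$.
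\end{proof}

We can now assemble the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Suppose $Q$ is independent of $P$. There is a sweep-out for $Q$ whose spines miss $K$ and whose restriction to $K$ is Morse with $b$ maxima and $b$ minima. This persists under small perturbations, and implies that every level meets $K$ in at most $2b$ points. By Theorem \ref{thm:johnson} some level splits $f$, and Proposition \ref{prop:upper} gives $d(P)\leq\beta_h(g,b)$.

(2) Let $r$ be the larger of $0$ and $\lfloor\log_\lambda(b/(2h))\rfloor$. Then
\[
\log_\lambda(b/2)<r+1+\log_\lambda h\leq r+h,
\]
and so
\[
\beta_h(g,b)-3h\leq 2g+r-2h+2 .
\]

If $g>h$, apply Proposition \ref{prop:genus} with $n=g-h+1$, and perturb $Q$ until it has $b$ bridges. Here $d(P)\geq2g+r-2h+3$.

If $g<h$, every genus $g$ Heegaard surface is independent of $P$, and we only need $d(P)\geq r$. For $r\geq1$ use Proposition \ref{prop:sphere}. For $r=0$ use the unknot, with a genus $h$ splitting of its exterior. In either case, stabilize and perturb the bridge sphere to obtain a $(g,b)$-bridge surface.
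\end{proof}

Minsky, Moriah and Schleimer \cite{MMS} showed that knot exteriors in $S^3$ have splittings of every genus $h\geq2$ with arbitrarily high distance. Theorem \ref{thm:main}(1) and Proposition \ref{prop:sphere} determine, up to a factor depending only on $h$, how many bridges this requires.

\begin{cor}
Let $h\geq2$ and $d\geq3$. Among knots in $S^3$ whose exterior has a genus $h$ Heegaard splitting of distance at least $d$, the least bridge number lies between $2\lambda^{d-3}$ and $2h\lambda^{d-2}$.
\end{cor}

Theorem \ref{thm:tomova} does not refer to the genus of $P$. Taking $h=3$ in Theorem \ref{thm:main}(2), or $h=4$ when $g=3$, locates the best bound of that kind up to an absolute constant.

\begin{cor}
For $g\geq0$ and $b\geq1$, let $D(g,b)$ be the least integer that can replace $2g+2b$ in Theorem \ref{thm:tomova}. Then
\[
2g+\lfloor\log_2b\rfloor-10\ \leq\ D(g,b)\ \leq\ 2g+\lfloor\log_2b\rfloor+2 .
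\]
\end{cor}

\end{document}
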